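\documentclass{amsart}
\usepackage{amssymb,amsmath}

\def\dC{{\mathbb C}}
\def\dR{{\mathbb R}}
\def\sF{{\mathfrak F}}
\def\sJ{{\mathfrak J}}
\def\sL{{\mathfrak L}}
\def\sU{{\mathfrak U}}
\def\fp{{\mathfrak p}}
\def\fc{{\mathfrak c}}
\def\fn{{\mathfrak n}}
\def\fk{{\mathfrak k}}
\def\fl{{\mathfrak l}}
\def\fu{{\mathfrak u}}
\def\fe{{\mathfrak e}}
\def\fs{{\mathfrak s}}
\def\wt{\widetilde}
\def\wh{\widehat}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Darboux transformations, one pivot at a time]
{Darboux transformations of Jacobi matrices,\\ one pivot at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

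\begin{abstract}
Let $F$ be the Cauchy transform of a probability measure and let $J$ be its monic
Jacobi matrix. Derevyagin and Derkach proved that $J$ always has a block factorization
$J=LU$ for which $UL$ is the generalized Jacobi matrix of $\lambda F(\lambda)+1$.
We derive this theorem from a single identity: one step of Gaussian elimination in $J$
is one step of the continued fraction expansion of $\lambda F(\lambda)+1$.

The $UL$-factorization follows by bordering the factors. We also prove directly that
boundedness of the factors is equivalent to convergence of the diagonal Pad\'e
approximants.
\end{abstract}
\maketitle

\section{Introduction}

Fix a probability measure $\sigma$ on $\dR$ with infinite support and finite moments
$s_n=\int t^n\,d\sigma(t)$, and put
\[
F(\lambda)=\int_{\dR}\frac{d\sigma(t)}{t-\lambda}.
\]
The column $p=(P_0,P_1,\dots)^\top$ of its monic orthogonal polynomials satisfies
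$Jp=\lambda p$, where
\begin{equation}\label{J}
J=\begin{pmatrix}
b_0&1&&\\ c_0&b_1&1&\\ &c_1&b_2&\ddots\\ &&\ddots&\ddots
\end{pmatrix},\qquad b_n\in\dR,\quad c_n>0.
\end{equation}
Any matrix of this form is called a \emph{monic Jacobi matrix}. When no $P_n$ vanishes
at $0$, one can write $J=LU$ with bidiagonal factors, and the \emph{Christoffel
transform} $UL$ corresponds to $t\,d\sigma(t)$. Factoring in the opposite order leads to
the \emph{Geronimus transform}, which depends on a real parameter $s_{-1}$;
see \cite{BM}.

Derevyagin and Derkach \cite{DD11} removed all nonvanishing assumptions by admitting
blocks of order $2$. Their main theorem \cite[Proposition 3.1 and Theorem 3.2]{DD11}
says that every $J$ has a unique block factorization $J=LU$ of a prescribed form, and
that $UL$ is the generalized Jacobi matrix of
\[
\sF_C(\lambda)=\lambda F(\lambda)+1=\int_\dR\frac{t\,d\sigma(t)}{t-\lambda}.
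\]
They obtain a parallel result for $\sF_G(\lambda)=(F(\lambda)-s_{-1})/\lambda$. For
measures on $[-1,1]$ they also show that boundedness of the factors is equivalent to
convergence of the diagonal Pad\'e approximants \cite[Theorems 6.3 and 6.9]{DD11}.

In \cite{DD11} each factorization is built by an induction with four cases. The product
$UL$ is then identified by computing moments in an indefinite inner product, using the
$m$-function theory of \cite{DD04}. The convergence theorem for $\sF_C$ is deduced from
\cite[Theorem 5.5]{DD09}. The later paper \cite{D14} gives a short argument through the
Christoffel formula, but assumes that no block of order $2$ occurs.
Kovalyov \cite{K} treats factorizations of generalized Jacobi matrices.

In this note we look only at the first pivot of $J$. Eliminating it leaves another monic
Jacobi matrix $\wt J$, with Cauchy transform $\wt F$, and we show in a few lines that
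\[
\lambda F+1=-\frac{u}{\fp+l\,(\lambda\wt F+1)}.
\]
Here $u$ and $l$ are the first parameters of $U$ and $L$, and $\fp$ is the characteristic
polynomial of the first diagonal block of $UL$. Iterating this identity produces the
continued fraction that defines the generalized Jacobi matrix of $\sF_C$, and so proves
the theorem. No orthogonality with respect to $t\,d\sigma$, indefinite metric or spectral
theory is involved, and the Geronimus case needs no second induction.

The theorems below are those of \cite{DD11}; our contribution is the proof, whose
ingredients are classical. Elimination with pivots of order $1$ and $2$ is the method of
Bunch and Kaufman \cite{B,BK}, and its connection with \cite{DD11} is pointed out in
\cite{D13,D14}. For a pivot of order $1$, the identity above is the familiar contraction
of a Stieltjes fraction \cite{W}. Degenerate versions of such relations appear in
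\cite{M,Gu,DK}. For Pad\'e approximants we use truncations with a modified last entry,
as in \cite{Go,Si,DD09}, together with the usual argument that keeps zeros of orthogonal
polynomials out of a gap \cite[Chapter III]{Sz}.

Section~2 fixes the definitions, and Section~3 contains the whole proof of the main
theorem. The Geronimus transformation is treated in Section~4 and Pad\'e approximants in
Section~5. Two examples close the paper.

\section{Preliminaries}

We write $e$ and $f$ for the first and the last coordinate vector, of whatever size the
context requires. The leading $n\times n$ corner of a matrix $A$ is $A_{[n]}$, and $A'$ is
$A$ without its first row and column. Thus $P_n(\lambda)=\det(\lambda-J_{[n]})$.
Until Section~5, functions are identified with their asymptotic expansions at $\infty$,
and we compute in the field of formal Laurent series in $1/\lambda$.

\subsection{The series of a Jacobi matrix}
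For a monic Jacobi matrix $J$ put
\[
F_J=-\sum_{n\ge0}(e^\top J^ne)\,\lambda^{-n-1}.
\]
Integrating the first entry of $J^np(t)=t^np(t)$ gives $e^\top J^ne=s_n$, so $F_J$ is the
expansion of $F$. We need the standard relation
\begin{equation}\label{strip}
-1/F_J=\lambda-b_0+c_0F_{J'}.
\end{equation}
To recall its proof, note that $x=-\sum_n J^ne\,\lambda^{-n-1}$ is the only solution of
$(J-\lambda)x=e$ with entries $O(1/\lambda)$, and that $x_0=F_J$. The rows after the first
give $x_1=-c_0x_0F_{J'}$. The first row, $(b_0-\lambda)x_0+x_1=1$, is then \eqref{strip}.

By \eqref{strip}, subtracting $a$ from $b_0$ subtracts $a$ from $1/F_J$. Equivalently,
\begin{equation}\label{rank1}
(1-aF_J)\,(1+aF_{J-aee^\top})=1,\qquad a\in\dR.
\end{equation}

\subsection{$P$-fractions and generalized Jacobi matrices}
A series $\sF=\sF_0$ has the \emph{$P$-fraction} with data $\fp_j,\fc_{j-1}$ if
\begin{equation}\label{Pfrac}
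\sF_j=-\frac{\fc_{j-1}}{\fp_j+\sF_{j+1}},\qquad j\ge0,
\end{equation}
where $\sF_j=O(1/\lambda)$, $\fc_{j-1}\in\dR\setminus\{0\}$, and $\fp_j$ is a monic
polynomial. The data are unique, because $-\fc_{j-1}$ is the leading coefficient of $\sF_j$
and $\fp_j$ is the polynomial part of $-\fc_{j-1}/\sF_j$. Multiplying $\sF$ by a nonzero
constant changes only $\fc_{-1}$.

Only polynomials of degree $1$ and $2$ will occur. Their companion matrices are
\[
C(\lambda-u)=(u),\qquad C(\lambda^2-v\lambda-u)=\begin{pmatrix}0&1\\u&v\end{pmatrix},
\]
and in both cases
\begin{equation}\label{comp}
C(\pi)e=-\pi(0)f,\qquad C(\pi)+a\,fe^\top=C(\pi-a).
\end{equation}

\begin{defn}[{\cite[Definition 2.4]{DD11}}]\label{GJM}
The \emph{monic generalized Jacobi matrix} of $\sF$ is the block tridiagonal matrix whose
blocks in positions $(j,j)$, $(j,j+1)$ and $(j+1,j)$ are $C(\fp_j)$, $fe^\top$ and
$\fc_jfe^\top$, respectively $(j\ge0)$.
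\end{defn}

The \emph{normal indices} of $\sF=-\sum\fs_i\lambda^{-i-1}$ are the integers $n\ge1$ with
$\det(\fs_{i+k})_{i,k=0}^{n-1}\ne0$.

\section{The Christoffel transformation}

\subsection{The $LU$-factorization}
We look for factors of the form
\begin{equation}\label{LU}
L=\begin{pmatrix}
I&&&\\ l_1ee^\top&I&&\\ &l_2ee^\top&I&\\ &&\ddots&\ddots
\end{pmatrix},\qquad
U=\begin{pmatrix}
U_0&fe^\top&&\\ &U_1&fe^\top&\\ &&U_2&\ddots\\ &&&\ddots
\end{pmatrix},
\end{equation}
where $l_j\in\dR$ and $U_j=C(\pi_j)$ has order $k_j\in\{1,2\}$. Put
$n_j=k_0+\dots+k_{j-1}$ and $u_j=-\pi_j(0)$. Let $\tau_j$ be the top left entry of $U_j$,
so that $\tau_j=u_j$ if $k_j=1$ and $\tau_j=0$ if $k_j=2$.

The \emph{elimination step} assigns to $J$ the following data:
\begin{equation}\label{step}
\begin{array}{c|ccccc}
 & k & u & l & \rho & \wt J\\ \hline
b_0\ne0 & 1 & b_0 & c_0/b_0 & 1 & J'-l\,ee^\top\\
b_0=0 & 2 & c_0 & c_1 & \lambda-b_1 & J''
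\end{array}
\qquad\quad \pi=\lambda\rho-u.
\end{equation}
In both rows $ul>0$, $C(\pi)=J_{[k]}$, and $\wt J$ is a monic Jacobi matrix. We can
therefore iterate, setting $J_0=J$ and $J_{j+1}=\wt{J_j}$.

\begin{prop}\label{propLU}
Every monic Jacobi matrix has exactly one factorization $J=LU$ of the form \eqref{LU}.
Its parameters $k_j,\pi_j,u_j,l_{j+1}$ are the data $k,\pi,u,l$ of $J_j$. Moreover,
$n_1,n_2,\dots$ are the normal indices of $\sF_C$, and
\begin{equation}\label{entries}
u_j=-\frac{P_{n_{j+1}}(0)}{P_{n_j}(0)},\qquad
\tau_j=-\frac{P_{n_j+1}(0)}{P_{n_j}(0)}.
\end{equation}
If $k_j=2$, the bottom right entry of $U_j$ is $b_{n_j+1}$.
\end{prop}

\begin{proof}
Let $\wt L,\wt U$ be $L,U$ without their first block row and column. Then
\[
LU=\begin{pmatrix}U_0&fe^\top\\ l_1e\,(e^\top U_0)&\;l_1(e^\top f)\,ee^\top+\wt L\wt U\end{pmatrix},
\]
where $e^\top f=1$ if $k_0=1$ and $e^\top f=0$ if $k_0=2$. Compare this with $J$. For
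$k_0=1$ we need $U_0=b_0$ and $l_1b_0=c_0$, which is possible exactly when $b_0\neq0$.
For $k_0=2$ we need $U_0=J_{[2]}$, which is possible exactly when $b_0=0$, and then
$l_1=c_1$. So $k_0,\pi_0,l_1$ must be given by \eqref{step}, and with this choice
\[
J-LU=0\oplus(\wt J-\wt L\wt U).
\]
By induction all parameters are forced. With these parameters the first $n_j$ rows of
$J-LU$ vanish for every $j$, so $J=LU$. The last assertion holds because $J_j$ is $J$
without its first $n_j$ rows and columns, altered at most in the top left entry.

Since $L$ is lower unitriangular, $P_n(0)=\det(-J_{[n]})=\det(-U_{[n]})$. Hence
\[
P_{n_j}(0)=(-u_0)\cdots(-u_{j-1})\ne0,\qquad P_{n_j+1}(0)=-\tau_jP_{n_j}(0).
\]
This proves \eqref{entries} and shows that $P_n(0)\ne0$ exactly when $n$ is one of the
$n_j$. Those with $j\ge1$ are the normal indices of $\sF_C$, by the determinant formula
\cite{Sz}
\[
(-1)^nP_n(0)=\det(s_{i+k+1})_{i,k=0}^{n-1}\big/\det(s_{i+k})_{i,k=0}^{n-1}.\qedhere
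\]
\end{proof}

\subsection{The product $UL$}
Write $\Phi_J=\lambda F_J+1$, which is $O(1/\lambda)$.

\begin{lem}\label{key}
With the data \eqref{step},
\[
\Phi_J=-\frac{u}{\pi-l+l\,\Phi_{\wt J}}.
\]
\end{lem}

\begin{proof}
Let $g=c_0F_{J'}-b_0$, a nonzero series. By \eqref{strip} we have $F_J=-1/(\lambda+g)$,
so $1/\Phi_J=1+\lambda/g$. We claim that
\[
-u/g=\rho+lF_{\wt J}.
\]
If $b_0\ne0$, then $g=-u(1-lF_{J'})$, and the claim is \eqref{rank1} for $J'$.
If $b_0=0$, then $g=uF_{J'}$, and the claim is \eqref{strip} for $J'$. Consequently
\[
-u/\Phi_J=-u+\lambda\rho+l\lambda F_{\wt J}=\pi-l+l\,\Phi_{\wt J}.\qedhere
\]
\end{proof}

\begin{thm}\label{main}
Let $J=LU$ be the factorization of Proposition~\ref{propLU}. Then $\sJ_C=UL$ is the monic
generalized Jacobi matrix of $\sF_C=\lambda F+1$. The data of its $P$-fraction are
\begin{equation}\label{data}
\fp_j=\pi_j-l_{j+1},\qquad \fc_{j-1}=u_jl_j\qquad(j\ge0,\ l_0:=1).
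\end{equation}
\end{thm}

\begin{proof}
By Lemma~\ref{key}, the series $\sF_j=l_j\Phi_{J_j}$ satisfy \eqref{Pfrac} with the data
\eqref{data}. By \eqref{comp}, the blocks of $UL$ in positions $(j,j)$, $(j,j+1)$ and
$(j+1,j)$ are
\[
U_j+l_{j+1}fe^\top=C(\fp_j),\qquad fe^\top,\qquad l_{j+1}U_{j+1}ee^\top=\fc_jfe^\top,
\]
and its other blocks vanish. This is Definition~\ref{GJM}.
\end{proof}

\begin{rem}\label{inverse}
For a measure of total mass $s_0$, apply the theorem to $\sigma/s_0$. The function
$\lambda F+s_0$ then has the same matrix $UL$.

The transformation can also be inverted. Given $\sJ_C$ and $u_0$, relations \eqref{data}
determine $l_{j+1}=-\fp_j(0)-u_j$, $\pi_j$ and $u_{j+1}=\fc_j/l_{j+1}$ in turn. By
Lemma~\ref{key}, $u_0$ is the first nonzero moment of $t\,d\sigma$ divided by $s_0$. So the
$UL$-factorization of $\sJ_C$ with parameter $s_0$, considered in
\cite[Section 3.2]{DD11}, consists of the same two matrices.
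\end{rem}

\section{The Geronimus transformation}

\subsection{The $UL$-factorization}
The factors $\sL$ and $\sU$ are now block bidiagonal, with diagonal blocks of orders
$\fk_j\in\{1,2\}$. The $j$th diagonal blocks of $\sL$ and $\sU$ are
\begin{equation}\label{UL}
(1)\ \text{ and }\ (\fu_j)\quad\text{if }\fk_j=1,\qquad
\begin{pmatrix}1&0\\ \fe_j&1\end{pmatrix}\ \text{ and }\
\begin{pmatrix}0&1\\ \fu_j&0\end{pmatrix}\quad\text{if }\fk_j=2.
\end{equation}
The block $(j,j-1)$ of $\sL$ is $\fl_jff^\top$, and the block $(j,j+1)$ of $\sU$ is
$fe^\top$. Put $\fn_j=\fk_0+\dots+\fk_{j-1}$.

Fix $s=s_{-1}\in\dR$. If $s\ne0$, let
\[
\fk_0=1,\quad \fu_0=1/s,\quad \wh J=J-\fu_0ee^\top;
\]
if $s=0$, let
\[
\fk_0=2,\quad \fu_0=c_0,\quad \wh J=J'.
\]
In this section $\wh J=LU$ is the factorization of Proposition~\ref{propLU}, and
$k_j,u_j,l_j$ refer to it. We border its factors as follows:
\begin{equation}\label{border}
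\begin{aligned}
\sU&=\begin{pmatrix}\fu_0e&L\end{pmatrix},&
\sL&=\begin{pmatrix}e^\top\\U\end{pmatrix}&&(s\ne0),\\
\sU&=\begin{pmatrix}0&1&0\\ \fu_0e&0&L\end{pmatrix},&
\sL&=\begin{pmatrix}1&0\\ b_0&e^\top\\0&U\end{pmatrix}&&(s=0).
\end{aligned}
\end{equation}

\begin{prop}\label{propUL}
The matrices \eqref{border} satisfy $J=\sU\sL$. They have the form \eqref{UL}, with
$\fk_{j+1}=k_j$, $\fl_{j+1}=u_j$ and $\fu_{j+1}=l_{j+1}$.
\end{prop}

\begin{proof}
The product $\sU\sL$ is $\fu_0ee^\top+\wh J$ or
$\left(\begin{smallmatrix}b_0&e^\top\\c_0e&\wh J\end{smallmatrix}\right)$, that is, $J$.
Leaving out the zeros on either side, the $j$th block row of $U$ and the $j$th block
column of $L$ are
\[
\begin{pmatrix}u_j&1\end{pmatrix},\ \begin{pmatrix}1\\l_{j+1}\end{pmatrix}
\qquad\text{or}\qquad
\begin{pmatrix}0&1&0\\u_j&*&1\end{pmatrix},\
\begin{pmatrix}1&0\\0&1\\l_{j+1}&0\end{pmatrix}.
\]
Bordering moves the column partition of $U$ and the row partition of $L$ forward by one
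place. This cuts the first column off each of these block rows and the first row off each
of these block columns. The resulting pieces are those of \eqref{UL}.
\end{proof}

\subsection{The product $\sL\sU$}

\begin{thm}\label{geron}
The matrix $\sJ_G=\sL\sU$ is the monic generalized Jacobi matrix of
$\sF_G=(F-s)/\lambda$.
\end{thm}

\begin{proof}
Let $\fp=\lambda-\fu_0$ if $s\neq0$, and $\fp=\lambda^2-b_0\lambda-\fu_0$ if $s=0$.
Since $e^\top L=e^\top$, multiplying the matrices \eqref{border} gives
\[
\sL\sU=\begin{pmatrix}C(\fp)&fe^\top\\ \fu_0(Ue)e^\top&UL\end{pmatrix},
\]
and the only nonzero block of $Ue$ is the first one, $u_0f$. On the other hand,
\eqref{rank1} for $s\ne0$ and \eqref{strip} for $s=0$ give, respectively,
\[
\sF_G=\frac{-s}{\lambda(1+\fu_0F_{\wh J})}=\frac{-s}{\fp+\fu_0\Phi_{\wh J}},\qquad
\sF_G=\frac{-1}{\lambda(\lambda-b_0+\fu_0F_{\wh J})}=\frac{-1}{\fp+\fu_0\Phi_{\wh J}}.
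\]
This is the first step of \eqref{Pfrac}, with $\sF_1=\fu_0\Phi_{\wh J}$. By
Theorem~\ref{main}, $\fc_0=\fu_0u_0$ and the remaining steps have the matrix $UL$.
\end{proof}

\begin{rem}\label{remG}
Let $Q_0=0$, $Q_n=\det(\lambda-J'_{[n-1]})$ and $y_n=Q_n(0)+sP_n(0)$. The orthogonal
polynomials of $\wh J$ are $P_n+Q_n/s$ if $s\ne0$, and $Q_{n+1}$ if $s=0$. So
Proposition~\ref{propLU} shows that $y_{n-1}\ne0$ exactly for $n=\fn_1,\fn_2,\dots$, and
that
\[
\fl_j=-y_{\fn_{j+1}-1}/y_{\fn_j-1},\qquad j\ge1.
\]
These $\fn_j$ are the normal indices of $\sF_G$, since the normal indices of a series are
the partial sums of the degrees in its $P$-fraction \cite{M}. In
\cite[Proposition 4.3]{DD11}, $y_n$ and $\fu_0$ are printed with $-s$ in place of $s$.
The sign used here is forced by $\fp=\lambda-1/s$.

The factors can be recovered from $\sJ_G$ alone: $\fu_0=-\fp_0(0)$,
$\fl_{j+1}=\fc_j/\fu_j$, $\fu_{j+1}=-\fp_{j+1}(0)-\fl_{j+1}$, and $-\fe_j$ is the
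coefficient of $\lambda$ in $\fp_j$. So they also form the $LU$-factorization of $\sJ_G$
considered in \cite[Section 4.1]{DD11}.
\end{rem}

\section{Convergence of Pad\'e approximants}

From now on $\supp\sigma\subset[-1,1]$. The symmetric Jacobi matrix $J_s$, with entries
$b_n$ and $\sqrt{c_n}$, is diagonally similar to $J$ and represents multiplication by $t$
in $L^2(\sigma)$. Hence $\|J_s\|\le1$, and the entries of $J$ are bounded by $1$. Recall
that a band matrix is bounded on $\ell^2$ if and only if its entries are bounded.

The \emph{Pad\'e approximant} $\sF^{[n/n]}$ of a function $\sF$ vanishing at $\infty$ is the
rational function of degree at most $n$ with $\sF-\sF^{[n/n]}=O(\lambda^{-2n-1})$. There is
at most one such function. We write $\wh\dC=\dC\cup\{\infty\}$.

\begin{lem}\label{quad}
For $N\ge1$ and $\tau\in\dR$, let $\nu$ be the spectral measure of
$A=(J_s)_{[N]}-\tau ff^\top$ at the vector $e$. Then:
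\begin{enumerate}
\item[(a)] $\nu$ is a probability measure with exactly $N$ atoms, the eigenvalues of $A$;
\item[(b)] $\nu$ and $\sigma$ have the same moments up to order $2N-2$;
\item[(c)] $|\tau|-1\le\max\{|t|:t\in\supp\nu\}\le|\tau|+1$.
\end{enumerate}
\end{lem}

\begin{proof}
Tridiagonality shows that $A^ie=J_s^ie$ for $i\le N-1$, and that these vectors span
$\dR^N$. This gives (a). It also gives (b), because the moment of order $i+k$ of $\nu$ is
$(A^ie,A^ke)$. The maximum in (c) is $\|A\|$, and $\|A+\tau ff^\top\|\le1$.
\end{proof}

\subsection{Approximants of $\sF_C$}
Here $J=LU$, $n_j$ and $\tau_j$ are as in Section~3.

\begin{thm}\label{padeC}
Let $\supp\sigma\subset[-1,\alpha]\cup[\beta,1]$, where $-1\le\alpha\le0\le\beta\le1$, and
put $K_\varepsilon=[-1-\varepsilon,\alpha]\cup[\beta,1+\varepsilon]$. The approximants
$\Pi_j=\sF_C^{[n_j/n_j]}$ exist, and the following conditions are equivalent:
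\begin{enumerate}
\item[(i)] $U$ is bounded on $\ell^2$;
\item[(ii)] $\sup_j|P_{n_j+1}(0)/P_{n_j}(0)|<\infty$;
\item[(iii)] $\Pi_j\to\sF_C$ locally uniformly in $\wh\dC\setminus K_\varepsilon$ for some
$\varepsilon\ge0$;
\item[(iv)] the poles of the $\Pi_j$ do not accumulate at $\infty$.
\end{enumerate}
\end{thm}

\begin{proof}
By \eqref{entries}, condition (ii) says that $(\tau_j)$ is bounded. A block $U_j$ of order
$1$ equals $\tau_j$. A block of order $2$ has $\tau_j=0$, and its other entries are entries
of $J$. So (i)$\Leftrightarrow$(ii).

Let $\nu_j$ be the measure of Lemma~\ref{quad} for $N=n_j+1$ and $\tau=\tau_j$. By
\eqref{entries}, $\det(-A)=P_{n_j+1}(0)+\tau_jP_{n_j}(0)=0$, so one atom of $\nu_j$ is at
$0$. By (a) and (b), the approximant exists and equals
\begin{equation}\label{Pi}
\Pi_j(\lambda)=\int\frac{t\,d\nu_j(t)}{t-\lambda}.
\end{equation}
Its poles are the $n_j$ nonzero atoms of $\nu_j$. Now (c) gives
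(ii)$\Leftrightarrow$(iv). Also (iii)$\Rightarrow$(iv), since under (iii) the $\Pi_j$ with
large $j$ have no poles in a fixed neighbourhood of $\infty$.

No pole lies in $(\alpha,\beta)$. Indeed, suppose that $x$ is such a pole, and let $r$ be
the monic polynomial of degree $n_j-1$ vanishing at the other poles. The polynomial
$t(t-x)r(t)^2$ has degree $2n_j$ and vanishes on $\supp\nu_j$, so by (b) its integral with
respect to $\sigma$ is zero. This is impossible, because the polynomial is nonnegative on
the infinite set $\supp\sigma$.

Finally, assume (ii) and put $\varepsilon=\sup_j|\tau_j|$. All poles lie in
$K_\varepsilon$, so \eqref{Pi} gives
$|\Pi_j(\lambda)|\le(1+\varepsilon)/\dist(\lambda,K_\varepsilon)$. Thus $(\Pi_j)$ is a normal
family in the connected domain $\wh\dC\setminus K_\varepsilon$. Every limit function has the
same Taylor series at $\infty$ as $\sF_C$, and hence equals $\sF_C$. This proves (iii).
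\end{proof}

\begin{rem}\label{remB}
Boundedness of $L$ and boundedness of $\sJ_C$ are each equivalent to these conditions. By
\eqref{step}, $\tau_{j+1}=b_{n_{j+1}}-l_{j+1}$ if $k_j=1$, while $\tau_{j+1}$ and $l_{j+1}$
are entries of $J$ if $k_j=2$. So $L$ is bounded if and only if $U$ is, and then $UL$ is
bounded. Conversely, $u_j+l_{j+1}$ is an entry of $UL$, and
$|\tau_j|\le|u_j+l_{j+1}|$ because $u_jl_{j+1}>0$. By Remark~\ref{inverse}, the factor $U$
in (i) may equally be taken from the $UL$-factorization of $\sJ_C$.
\end{rem}

\subsection{Approximants of $\sF_G$}
Here $J=\sU\sL$ and $\fn_j$ are as in Section~4, with any $s\in\dR$.

\begin{thm}\label{padeG}
The approximants $\Pi_j=\sF_G^{[\fn_j/\fn_j]}$ exist. The matrix $\sL$ is bounded on
$\ell^2$ if and only if $\Pi_j\to\sF_G$ locally uniformly in
$\wh\dC\setminus[-1-\varepsilon,1+\varepsilon]$ for some $\varepsilon\ge0$.
\end{thm}

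\begin{proof}
For $j\ge1$ put $\theta_j=\fl_j$ if $\fk_j=1$, and $\theta_j=0$ if $\fk_j=2$. Every other
entry of $\sL$ is $0$, $1$ or an entry of $J$. So $\sL$ is bounded if and only if
$(\theta_j)$ is.

Let $N=\fn_j$. Truncating $J=\sU\sL$ loses only the term
$fe^\top\cdot\fl_jff^\top=\theta_jff^\top$ in the last diagonal block, so
\[
\sU_{[N]}\sL_{[N]}=J_{[N]}-\theta_jff^\top.
\]
This matrix is invertible, since no $\fu_i$ vanishes. It is diagonally similar to the
matrix $A$ of Lemma~\ref{quad} with $\tau=\theta_j$. For the corresponding measure $\nu_j$
we get
\[
\int\frac{d\nu_j(t)}{t}=e^\top\sL_{[N]}^{-1}\sU_{[N]}^{-1}e=e^\top\sU_{[\fk_0]}^{-1}e=s.
\]
Together with (a) and (b), this shows that the approximant exists and equals
\[
\Pi_j(\lambda)=\frac1\lambda\Big(\int\frac{d\nu_j(t)}{t-\lambda}-s\Big)
=\int\frac{d\nu_j(t)}{t\,(t-\lambda)}.
\]
Its poles are the $N$ atoms of $\nu_j$. If $(\theta_j)$ is unbounded, they accumulate at
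$\infty$ by (c), and convergence fails. If $\varepsilon=\sup_j|\theta_j|$ is finite, they lie
in $[-1-\varepsilon,1+\varepsilon]$, and the first expression for $\Pi_j$ is bounded locally
uniformly off this interval, independently of $j$. Convergence then follows as in
Theorem~\ref{padeC}.
\end{proof}

\section{Examples}
Both examples are taken from \cite[Section 7]{DD11}.

\subsection{Symmetric measures}
If all $b_n$ vanish, every step uses the second row of \eqref{step}. Thus $u_j=c_{2j}$ and
$l_{j+1}=c_{2j+1}$, and Theorem~\ref{main} gives
\[
\fp_j=\lambda^2-c_{2j}-c_{2j+1},\qquad \fc_j=c_{2j+1}c_{2j+2}.
\]
All $\tau_j$ vanish. So for a measure as in Theorem~\ref{padeC}, convergence holds with
$\varepsilon=0$.

\subsection{A bounded matrix with an unbounded transform}
Let $c_n=1$, $b_{2n}=1$ and $b_{2n+1}=0$. The recursion $\tau_0=1$,
$\tau_{j+1}=b_{j+1}-1/\tau_j$ gives $\tau_{2n}=n+1$ and $\tau_{2n+1}=-1/(n+1)$. The measure
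is supported in $[-3,3]$, so Theorem~\ref{padeC} and Remark~\ref{remB} apply after
rescaling. Hence $\sJ_C$ is unbounded, and the poles of the approximants of $\sF_C$
accumulate at $\infty$.

\end{document}
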